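\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage[noend,noline,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\good}{good}

\title{One Label Is Enough: A Short Proof for Streaming\\ Matching Size Estimation in Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cormode, Jowhari, Monemizadeh and Muthukrishnan showed that one pass and $O(c\log^2 n)$ words suffice to estimate the maximum matching size of a graph of arboricity $c$ within a factor of $O(c)$. We give a short, self-contained proof of their theorem, with a better constant. The algorithm labels the edges at random, keeps the smallest labels in a buffer, drops an edge once $2c$ newer edges have arrived at one of its endpoints, and returns the reciprocal of the smallest label left. The analysis consists of an edge deletion argument and two union bounds, followed by the usual median trick.
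\end{abstract}

\section{Introduction}

A large matching cannot be stored in small space, but its size can sometimes be estimated. We consider this task when the edges of an $n$-vertex graph arrive once each, in adversarial order, and the graph has \emph{arboricity} at most $c$, meaning that it is a union of $c$ forests. Planar graphs are the standard example, with $c=3$.

Esfandiari et al.~\cite{EHLMO15} obtained an $O(c)$-approximation in this setting using $\tilde O(cn^{2/3})$ space. Cormode, Jowhari, Monemizadeh and Muthukrishnan brought the dependence on $n$ down to polylogarithmic. Their main theorem \cite[Theorem~1]{CJMM16} gives a $(22.5c+6)(1+\eps)$-approximation in
\begin{equation}\label{eq:old}
O\Big(\frac{c}{\eps^2}\,\log\frac1\eps\,\log (cn)\,\log n\Big)
\end{equation}
words. (The failure probability $\delta$ does not appear in this bound; in their proof it is inverse polynomial in $n$.) Their key idea is to count the \emph{good} edges, those that are followed by only $O(c)$ edges at each endpoint.

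The simplest proof that we know of is due to McGregor and Vorotnikova~\cite{MV18}, who also improved the factor to $(c+2)(1+\eps)$ and the space to $O(\eps^{-2}\log n)$ words. Both proofs have two parts. The first shows that there are many good edges. It splits the vertices by degree and counts the edges of several types. The second estimates the number of good edges from a sample, whose proper rate depends on the unknown answer. Cormode et al.\ try all rates in parallel and show that a suitable one survives and is selected. McGregor and Vorotnikova halve the rate whenever memory fills up, and report the largest estimate seen at any time. Their rate depends on the sample, so they couple the algorithm to a hierarchy of fixed-rate samples, prove concentration at all times and all relevant levels, and then bound the level that is reached.

\subsection{Our Contributions}

We replace both parts by more direct arguments and prove the following.

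\begin{theorem}\label{thm:main}
Let $G$ be a graph with $n$ vertices, arboricity at most $c$ and maximum matching size $M^*$, and let $0<\delta\le 1/2$. There is a randomized algorithm that makes one pass over an insert-only stream of the edges of $G$, in any order, uses $O((c+\log n)\log\frac1\delta)$ words, and with probability at least $1-\delta$ returns a number between $M^*$ and $10c\,M^*$.
\end{theorem}

This contains the theorem of~\cite{CJMM16}. The factor $10c$ is below $22.5c+6$. For any inverse polynomial $\delta$ the space is $O(c\log n+\log^2 n)$, which is within~\eqref{eq:old} even when $\eps$ is a constant.

For the first part, we observe that deleting an edge at a low degree vertex never increases the number of good edges. In a sparse graph, such deletions can remove everything except a maximum matching, and in a matching every edge is good. So there were at least $M^*$ good edges to begin with. No classification of vertices or edges is needed.

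For the second part, we do not look for a representative sample. If each edge has a random label in $(0,1]$, then the smallest label on $g$ good edges is about $1/g$, so a single label is enough. It does not work to store only the current minimum: an edge of a huge star could displace it and then cease to be good. It does work to keep $O(c+\log n)$ candidates, because it is unlikely that so many edges with small labels are ever good at the same time. The algorithm has no sampling rate, and so the proof has no levels, no coupling and no running maximum. Its error events are bounded by events about independent labels on fixed sets of edges.

Several ingredients are borrowed. Good edges, the two counters that test for goodness, and the use of $M^*$ to bound the number of good edges in every prefix all come from~\cite{CJMM16}. Our deletion argument extends to every $c$ the induction on leaves that is used there for trees \cite[Lemma~7]{CJMM16}. Estimating the size of a set from its extreme random labels is classical~\cite{FM85,Cohen97,BJKST02}, and bounded buffers of randomly prioritized items that can expire appear in sliding window sampling~\cite{GL08} and in distinct counting~\cite{Knuth23}. To bound the number of good edges from above we use a routine vertex cover argument, where \cite{MV18} use Edmonds' matching polytope theorem to get a better constant. We do not recover that constant, nor their space bound for inverse polynomial $\delta$; see Table~\ref{tab:results}.

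\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||l|l|l|}
\hline
Reference & Approx.\ factor & Space (words) & Failure probability\\
\hline
\cite{CJMM16} & $(22.5c+6)(1+\eps)$ & $O(c\log^2 n)$ & $1/\mathrm{poly}(n)$\\
\cite{MV18} & $(c+2)(1+\eps)$ & $O(\log n)$ & $1/\mathrm{poly}(n)$\\
\hline
Theorem~\ref{thm:main} & $10c$ & $O((c+\log n)\log\frac1\delta)$ & $\delta$\\
\hline
\end{tabular}
\caption{One-pass estimators for insert-only streams of arboricity at most $c$, with $\eps$ constant.}
\label{tab:results}
\end{table}

\subsection{Further Related Streaming Work}

Jowhari~\cite{Jowhari21} gave a degree-based estimator for sparse graphs that suits vertex-arrival streams. When edges may also be deleted, McGregor~\cite{McGregor26} obtained a $(c+2)(1+\eps)$-approximation in $\tilde O(n^{2/3})$ space for constant $c$ and $\eps$. For general graphs in random order, Farhadi, Hajiaghayi and Monemizadeh~\cite{FHM26} obtained a constant factor in $O(\log^2 n)$ bits. Outside streaming, Solomon~\cite{Solomon18} studied a close relative of the good edges: each vertex marks a bounded number of its edges, and the edges marked twice form a matching sparsifier. We use none of these results.

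\section{Preliminaries and Notations}

The graph $G$ is simple, and $n$ and the integer $c\ge1$ are known to the algorithm. The stream $S=(e_1,\dots,e_m)$ lists the edges of $G$ in an order fixed in advance, and $S_t=(e_1,\dots,e_t)$. An empty stream is answered with $0$, so we assume $M^*\ge1$. A word has $O(\log n)$ bits.

Sparsity enters through one fact. A nonempty set $F$ of edges of $G$ that touches $k$ vertices has at most $c(k-1)$ edges, since it is a union of $c$ forests. Its average degree is therefore below $2c$, and so
\begin{equation}\label{eq:sparse}
\text{some vertex is incident to at least $1$ and at most $2c-1$ edges of $F$.}
\end{equation}

To amplify the success probability we use Hoeffding's inequality~\cite{Hoeffding63}: if $r$ independent events each have probability at most $q$, and $\gamma>0$, then the probability that at least $(q+\gamma)r$ of them occur is at most $\exp(-2\gamma^2r)$.

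\section{The Algorithm for Bounded Arboricity Graphs}

\subsection{Characterization lemmas}

\begin{definition}
In a sequence $T$ of distinct edges, the \emph{window} of a vertex consists of the last $2c$ edges incident to it, or all of them if there are fewer. An edge is \emph{good} if it lies in the windows of both its endpoints. We write $\good(T)$ for the set of good edges.
\end{definition}

These are the $(2c-1)$-good edges of~\cite{CJMM16}.

\begin{lemma}\label{lem:delete}
Let $e=(u,v)$ be an edge of $T$, and suppose that at most $2c$ edges of $T$ are incident to $v$. Then deleting $e$ from $T$ does not increase the number of good edges.
\end{lemma}

\begin{proof}
An edge can become good only by entering the window of $u$ or of $v$. The window of $v$ already holds every edge at $v$, so nothing enters it. If $e$ is outside the window of $u$, nothing enters that window either. If $e$ is inside it, at most one edge enters in its place, but then $e$ itself was good and is lost.
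\end{proof}

\begin{lemma}\label{lem:good}
We have $|\good(S)|\ge M^*$, and $|\good(S_t)|\le 4cM^*$ for every $t$.
\end{lemma}

\begin{proof}
Fix a maximum matching of $G$. We delete the unmatched edges from $S$ one at a time. While any remain, \eqref{eq:sparse} gives a vertex $v$ incident to between $1$ and $2c-1$ of them. At most one matched edge is incident to $v$, so by Lemma~\ref{lem:delete} we can delete an unmatched edge at $v$ without increasing the number of good edges. In the end only the $M^*$ matched edges remain, and all of them are good. Hence $|\good(S)|\ge M^*$.

Every edge of $G$ touches one of the $2M^*$ matched vertices. So every good edge of $S_t$ lies in one of their windows in $S_t$, and each window has at most $2c$ edges.
\end{proof}

\subsection{The smallest-label algorithm for insert-only streams}

Algorithm~\ref{alg:min} keeps a buffer $B$ of edges. Each stored edge carries a label and one counter for each endpoint.

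\begin{algorithm}[ht]
\DontPrintSemicolon
{\bf Initialization:} Let $B=\emptyset$ and $s=22c+\lceil 2\log_2 n\rceil$. Let $R$ be the least power of two with $R\ge100n$.\;
\medskip
{\bf Stream Processing:}\;
\ForAll{edges $e$ in the stream}{
  \emph{Expire:} for each $f\in B$ that shares an endpoint with $e$, increment the counter of $f$ at that endpoint, and remove $f$ if the counter reaches $2c$.\;
  \emph{Insert:} add $e$ to $B$, with zero counters and an independent uniform label $\ell(e)\in\{\frac1R,\frac2R,\dots,1\}$.\;
  \emph{Evict:} if $|B|>s$, remove an edge with the largest label.\;
}
\medskip
{\bf Post Processing:} Return $Z=1/\min_{f\in B}\ell(f)$.\;
\caption{Smallest-Label}
\label{alg:min}
\end{algorithm}

The algorithm uses $O(s)$ words, and $B$ is nonempty after every step. An edge leaves a window exactly when $2c$ later edges have arrived at that vertex. Therefore, once the expirations of step $t$ are done, $B\subseteq\good(S_t)$ for the rest of that step. For the same reason, an edge of $\good(S)$ never expires, although it may be evicted.

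\begin{lemma}\label{lem:alg}
The output of Algorithm~\ref{alg:min} satisfies $\Pr[Z>10cM^*]\le0.4$ and $\Pr[Z<M^*]\le0.4$.
\end{lemma}

\begin{proof}
If $Z>10cM^*$, then some edge of $\good(S)$ has a label below $1/(10cM^*)$. By Lemma~\ref{lem:good} and a union bound, this has probability at most $4cM^*/(10cM^*)=0.4$.

Call an edge \emph{light} if its label is at most $1/M^*$. The edges are light independently, each with probability between $1/M^*-1/R\ge0.99/M^*$ and $1/M^*$. If $Z<M^*$, the final buffer has no light edge. So either $\good(S)$ has no light edge, or a light edge was evicted.

Since $|\good(S)|\ge M^*$, the first event has probability at most $(1-0.99/M^*)^{M^*}\le\ee^{-0.99}<0.38$.

If a light edge is evicted in step $t$, then the whole buffer is light at that moment, so $\good(S_t)$ contains $s$ light edges. The set $\good(S_t)$ does not depend on the labels and has at most $4cM^*$ edges. By a union bound over $t$ and over its subsets of size $s$, the second event has probability at most
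\[
m\binom{4cM^*}{s}\Big(\frac1{M^*}\Big)^{s}\;\le\; n^2\Big(\frac{4\ee c}{s}\Big)^{s}\;\le\; n^2\,2^{-s}\;<\;0.02 .
\]
Here we used $\binom{N}{s}\le(\ee N/s)^s$, then $s\ge22c\ge8\ee c$, and then $s\ge22+2\log_2n$. Adding the two probabilities gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r$ be the least odd integer with $r\ge50\ln(2/\delta)$. Run $r$ independent copies of Algorithm~\ref{alg:min} in the same pass and return the median of their outputs. The median exceeds $10cM^*$ only if at least half of the outputs do. By Lemma~\ref{lem:alg} and Hoeffding's inequality with $q=0.4$ and $\gamma=0.1$, this has probability at most $\exp(-r/50)\le\delta/2$. The same bound holds for the event that the median is below $M^*$. The space is $O(rs)=O((c+\log n)\log\frac1\delta)$ words in the worst case.
\end{proof}

\paragraph{Remark.}
The proof of Lemma~\ref{lem:alg} needs only that $n^2(4\ee c/s)^s\le0.02$. For constant $c$ this already holds with some $s=O(\log n/\log\log n)$. So for planar graphs and constant $\delta$, the same algorithm gives a constant-factor estimate in $O(\log n/\log\log n)$ words.

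\end{document}
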